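\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\nrm}{nrm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{problem}{Open Problem}
\newtheorem{alg}{Algorithm}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Twisted Euclidean Orders: Dirichlet Domains from the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheydvasser proved that if an order $\OO$ of a definite, rational quaternion algebra has a twisted Euclidean algorithm, then the group $SL^\ddagger(2,\OO)$ has a computable Dirichlet domain in hyperbolic $4$-space and exactly one cusp. His proof relies on the classification of these orders. We give a short proof from the pigeonhole principle, which needs no classification and explicitly bounds the matrices that define the domain. Separately, we give elementary proofs of the classification and of the accompanying class number $1$ theorem.
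\end{abstract}

\maketitle

\section{Introduction:}

Division with remainder and the reduction theory of the modular group are two views of one process. Sheydvasser \cite{Twisted} found a version of the former for rings with involution, and used it to carry the latter to hyperbolic $4$-space. Our aim is to show that this passage can be made directly, with none of the arithmetic theory of quaternion orders. We first recall his definitions. For a ring $R$ with an involution $\sigma$, let $R^+$ be the set of elements fixed by $\sigma$.

\begin{definition}[See \cite{Twisted}]
A ring with involution $(R,\sigma)$ having no zero divisors is $\sigma$-\emph{Euclidean} if it has a \emph{stathm}. This is a map $\Phi$ from $R$ to a well-ordered set such that, whenever $a,b\in R$, $b \neq 0$, and $a\sigma(b) \in R^+$, some $q \in R^+$ satisfies $\Phi(a - bq) < \Phi(b)$.
\end{definition}

\begin{definition}[See \cite{Twisted}]
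The group $SL^\sigma(2,R)$ consists of the invertible matrices over $R$ satisfying
\[
\begin{pmatrix} a & b \\ c & d \end{pmatrix}^{-1} = \begin{pmatrix} \sigma(d) & -\sigma(b) \\ -\sigma(c) & \sigma(a) \end{pmatrix}.
\]
\end{definition}

Our rings will be $\ddagger$-\emph{orders}, that is, orders of a quaternion algebra that are stable under an orthogonal involution $\ddagger$.

\subsection{Construction of Dirichlet Domains:}

Our main object is a new proof of the following result.

\begin{theorem}[Theorem 1.3 of \cite{Twisted}]\label{Main}
Let $\OO$ be a $\ddagger$-Euclidean order of a definite, rational quaternion algebra with orthogonal involution $\ddagger$. Then a Dirichlet domain for the action of $SL^\ddagger(2,\OO)$ on $\HH^4$ can be computed by an algorithm, and the quotient orbifold has exactly one cusp.
\end{theorem}

The difficulty is to keep the domain away from the boundary of the upper half-space. In \cite{Twisted}, this is deduced from the fact that $\OO^+$ has covering radius less than $1$. That fact comes from the classification of all such orders, which draws on the theory of maximal $\ddagger$-orders, strong approximation, Brzezinski's list of orders of class number $1$, an algorithmic search for involutions, and the results on sphere packings in \cite{Packings}.

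We replace this chain by a single estimate, Lemma \ref{Floor}. By the pigeonhole principle, a very low point lies close to a rational boundary point. The Euclidean property lets us send that boundary point to $\infty$. This raises the low point, but not too far, and after a translation it is nearer to the center of the domain than before. The whole proof is in Sections \ref{Basics} and \ref{Domains}, and it quotes only standard hyperbolic geometry.

The ingredients have precedents. Lemma \ref{Fractions} is the twisted Euclidean algorithm of \cite{Packings,Twisted}, written as a continued fraction. Dupuy, Hilado, Ingalls, and Logan \cite{DHIL} prove that Euclidean orders in Clifford algebras give a single cusp, and they compute fundamental domains by extending Swan's theory for Bianchi groups \cite{Swan}. Diophantine approximation is a traditional tool in that theory; in particular, Martin \cite{Martin} uses the pigeonhole principle to bound the entries of generators of Bianchi groups. One could also seek a Dirichlet domain by the general procedure of Riley (see \cite{KL}), which adds half-spaces until Poincar\'e's polyhedron theorem applies. That route needs the polyhedron theorem, a test for its hypotheses, and a separate proof of geometric finiteness. Here the list of half-spaces is written down in advance.

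\subsection{Class Numbers and Classification:}

Although Theorem \ref{Main} no longer depends on them, the other two principal results of \cite{Twisted} also have short proofs.

\begin{theorem}[Theorem 1.1 of \cite{Twisted}]\label{Class}
Every $\ddagger$-Euclidean order of a quaternion algebra with orthogonal involution over a number field has right class number $1$.
\end{theorem}

\begin{theorem}[Theorem 1.2 of \cite{Twisted}]\label{List}
A $\ddagger$-order of a definite, rational quaternion algebra is $\ddagger$-Euclidean if and only if it is isomorphic, as a ring with involution, to one of the fifteen orders in Table \ref{Orders}. In that case the reduced norm is a stathm.
\end{theorem}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l}
v & \omega & (i^2,j^2) \\ \hline
j & iv & (-1,-1) \\
(1+j)/2 & iv & (-1,-3),\ (-1,-7),\ (-2,-3) \\
(i+j)/2 & iv & (-1,-3),\ (-1,-7),\ (-2,-6) \\
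(1+i+j)/2 & iv & (-1,-2),\ (-1,-6),\ (-1,-10),\ (-2,-5) \\
(2+i+j)/4 & iv & (-2,-10),\ (-2,-26) \\ \hline
j & (1+i+j+ij)/2 & (-1,-1) \\
(i+j)/2 & (2+ij)/4 & (-2,-6)
\end{array}
\]
\caption{The $\ddagger$-Euclidean orders $\ZZ \oplus \ZZ i \oplus \ZZ v \oplus \ZZ\omega$. The involution fixes $i$ and $j$. These are the orders of \cite[Table 1]{Twisted}.}
\label{Orders}
\end{table}

Theorem \ref{Class} is proved in Section \ref{Ideals}, without strong approximation. Theorem \ref{List} is proved by hand in Sections \ref{Norm} and \ref{Classification}, without class numbers or maximal orders.

\section{Basic Notions and Continued Fractions:}\label{Basics}

Except in Section \ref{Ideals}, $H$ is a definite, rational quaternion algebra with orthogonal involution $\ddagger$, and $\OO$ is a $\ddagger$-order of $H$. Thus $H$ has a basis $1,i,j,ij$ such that $i^2$ and $j^2$ are negative integers, $ij=-ji$, and $\ddagger$ fixes $1,i,j$ and negates $ij$. We give $H_\RR = H\otimes\RR$ the Euclidean length $|y| = \sqrt{\nrm(y)}$ and put
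\[
V = H_\RR^+, \qquad \Lambda = \OO^+, \qquad k = ij/|ij|, \qquad \Gamma = SL^\ddagger(2,\OO).
\]
Then $\Lambda$ is a lattice in $V \cong \RR^3$, the vector $k$ is orthogonal to $V$, and $y^\ddagger = k\overline{y}k^{-1}$. Nonzero elements of $\OO$ have length at least $1$. For $b \neq 0$, the identity $ab^\ddagger = b(b^{-1}a)b^\ddagger$ shows that
\begin{equation}\label{Symmetric}
ab^\ddagger \in H^+ \iff b^{-1}a \in H^+.
\end{equation}

We use the upper half-space $\HH^4 = \{x + tk \mid x \in V,\ t > 0\}$, in which
\[
\cosh\dist(x+tk,\,x'+t'k) = \frac{|x-x'|^2 + t^2 + t'^2}{2tt'}.
\]
The entries of a matrix $\gamma$ are denoted by $a,b,c,d$. It is classical \cite{Ahlfors,Vahlen} that the formula $\gamma.w = (aw+b)(cw+d)^{-1}$ identifies $SL^\ddagger(2,H_\RR)/\{\pm1\}$ with the group of orientation-preserving isometries of $\HH^4$, and also gives the action on the boundary $V \cup \{\infty\}$. Being discrete, $\Gamma$ acts properly discontinuously on $\HH^4$. The stabilizer $\Gamma_\infty$ of $\infty$ is defined by $c=0$, and it contains the translations by $\Lambda$.

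\begin{lemma}\label{Height}
Suppose that $\gamma \in \Gamma$ sends $w = x+tk$ to $w' = x'+t'k$. Then
\[
t/t' = |cw+d|^2 = |cx+d|^2 + |c|^2t^2.
\]
If $c \neq 0$, then $tt' \leq 1$. If $c = 0$, then $|a|=|d|=1$, $t'=t$, and $x' = axa^\ddagger + ba^\ddagger$.
\end{lemma}

\begin{proof}
Put $y = cw+d$. Expanding and using $\gamma^{-1}\gamma = 1$, we get
\[
y^\ddagger(w' - w'^\ddagger)y = y^\ddagger(aw+b) - (aw+b)^\ddagger y = w - w^\ddagger.
\]
Since $w - w^\ddagger = 2tk$ and $y^\ddagger ky = |y|^2k$, this says that $t'|y|^2 = t$. Next, $\gamma\gamma^{-1}=1$ gives $dc^\ddagger \in H^+$ and $ad^\ddagger - bc^\ddagger = 1$. If $c \neq 0$, then $x + c^{-1}d \in V$ by \eqref{Symmetric}, so $|y|^2 = |cx+d|^2+|c|^2t^2 \geq t^2$. If $c=0$, then $a$ and $d$ are units with $d^{-1} = a^\ddagger$, and the remaining claims follow.
\end{proof}

For $q \in \Lambda$, let $E(q) = \left(\begin{smallmatrix} q & -1 \\ 1 & 0\end{smallmatrix}\right) \in \Gamma$, so that $E(q).y = q - y^{-1}$.

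\begin{lemma}\label{Fractions}
If $\OO$ is $\ddagger$-Euclidean, then every $x \in H^+$ equals $E(q_1)\cdots E(q_s).\infty$ for some $q_1,\ldots,q_s \in \Lambda$.
\end{lemma}

\begin{proof}
Write $x = b^{-1}a$ with $a,b \in \OO$, and use induction on $\Phi(b)$. By \eqref{Symmetric}, we have $a = bq + r$ with $q \in \Lambda$ and $\Phi(r) < \Phi(b)$. If $r = 0$, then $x = E(q).\infty$. Otherwise $x = E(q).x'$, where $x' = (q-x)^{-1} = r^{-1}(-b)$ lies in $H^+$ and is covered by the inductive hypothesis.
\end{proof}

\begin{corollary}\label{Row}
Let $\OO$ be $\ddagger$-Euclidean, let $n$ be a positive integer, and let $p \in \Lambda$. There exists $\gamma \in \Gamma$ with $c \neq 0$ such that $|cw+d| \leq |nw-p|$ for all $w \in \HH^4$.
\end{corollary}

\begin{proof}
By Lemma \ref{Fractions}, some $\gamma \in \Gamma$ sends $p/n$ to $\infty$. Then $c \neq 0$ and $\gamma\binom{p}{n} = \binom{g}{0}$ for some $g \in \OO$. Multiplying by $\gamma^{-1}$ gives $n = -c^\ddagger g$, so $|c| \leq n$. It remains to note that $cw+d = c(w - p/n)$.
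\end{proof}

\section{Dirichlet Domains:}\label{Domains}

In this section $\OO$ is $\ddagger$-Euclidean. Fix a basis $e_1,e_2,e_3$ of $\Lambda$ and a real number $T>1$. Choose positive integers $\mu$ and $Q$, and define $B$, so that
\begin{equation}\label{Constants}
\mu \geq |e_1|+|e_2|+|e_3|, \qquad \frac{\mu^2+1}{Q^2} \leq \frac{T^2-1}{T^2+\mu^2}, \qquad B = (\mu+2)Q^4.
\end{equation}
Let $z = \alpha + Tk$, where $\alpha \in V$ and $|\alpha| \leq 1$. For $w = x+tk$, put
\[
F(w) = 2T\cosh\dist(w,z) = \frac{|x-\alpha|^2+T^2}{t} + t.
\]
The set
\[
\DD_z = \{w \in \HH^4 \mid F(w) \leq F(\gamma.w) \text{ for all } \gamma \in \Gamma\}
\]
meets every orbit, by proper discontinuity. When the stabilizer of $z$ is $\{\pm1\}$, it is the \emph{Dirichlet domain} centered at $z$.

\begin{lemma}\label{Floor}
If $w = x+tk \in \DD_z$, then $|x-\alpha| \leq \mu$ and $t > Q^{-4}$.
\end{lemma}

\begin{proof}
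Every point of $V$ is within $\mu$ of $\Lambda$. So if $|x-\alpha| > \mu$, a translation would decrease $F$.

Suppose that $t \leq Q^{-4}$. Cut $V/\Lambda$ into $Q^3$ parallelepipeds of diameter at most $\mu/Q$. Two of the points $0,x,2x,\ldots,Q^3x$ fall in the same one, so $|nx-p| \leq \mu/Q$ for some $1 \leq n \leq Q^3$ and $p \in \Lambda$. Apply to $w$ the matrix of Corollary \ref{Row}, followed by a translation, to obtain $w' = x'+t'k$ with $|x'-\alpha| \leq \mu$. By Lemma \ref{Height}, we have $t' \leq 1/t$ and
\[
\frac{t}{t'} \leq |nx-p|^2 + n^2t^2 \leq \frac{\mu^2+1}{Q^2} \leq \frac{T^2-1}{T^2+\mu^2}.
\]
Therefore
\[
F(w') \leq \frac{\mu^2+T^2}{t'} + t' \leq \frac{T^2-1}{t} + \frac{1}{t} = \frac{T^2}{t} < F(w),
\]
which contradicts $w \in \DD_z$.
\end{proof}

Let $\Sigma$ be the set of matrices in $\Gamma$ whose entries have length at most $B^2+1$. It is finite, closed under inversion, and independent of $\alpha$.

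\begin{lemma}\label{Entries}
If $\gamma \in \Gamma$ and both $w$ and $\gamma.w$ lie in $\DD_z$, then $\gamma \in \Sigma$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{Height}, noting that $|x|,|x'| \leq \mu+1$ and $t,t' > Q^{-4}$ by Lemma \ref{Floor}. If $c = 0$, then $|a|=|d|=1$ and $|b| \leq |x|+|x'| \leq B^2$. If $c \neq 0$, then
\[
|c|^2 \leq \frac{1}{tt'} \leq Q^8, \qquad |cx+d|^2 \leq \frac{t}{t'} \leq \frac{1}{t'^2} \leq Q^8.
\]
Hence $|c|,|d| \leq B$. The same argument for $\gamma^{-1}$ gives $|a| \leq B$, and finally $|b| \leq |bc^\ddagger| = |ad^\ddagger-1| \leq B^2+1$.
\end{proof}

\begin{theorem}\label{Finite}
We have $\DD_z = \{w \in \HH^4 \mid F(w) \leq F(\gamma.w) \text{ for all } \gamma \in \Sigma\}$.
\end{theorem}

\begin{proof}
Each inequality $F(w) \leq F(\gamma.w)$ defines a closed convex set containing $z$. A point $w_1 \notin \DD_z$ violates finitely many of these inequalities, and the others hold along the entire geodesic segment from $z$ to $w_1$. Let $w$ be the last point of this segment in $\DD_z$. One of the inequalities violated by $w_1$ must be an equality at $w$, say $F(w) = F(\gamma.w)$. Then $\gamma.w$ also minimizes $F$ on its orbit, so $\gamma \in \Sigma$ by Lemma \ref{Entries}. Thus $w_1$ violates an inequality coming from $\Sigma$.
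\end{proof}

\begin{alg}\label{Algorithm}
The input consists of $i^2$, $j^2$, and a $\ZZ$-basis of a $\ddagger$-Euclidean order $\OO$. The output is a finite list of inequalities defining a Dirichlet domain for $\Gamma$.
\begin{enumerate}
\item Compute a basis of $\Lambda$, and then $\mu,Q,B$ as in \eqref{Constants}, with $T^2 = 4\nrm(ij)$.
\item List the elements of $\Sigma$.
\item Run through the $\alpha \in H^+$ with $|\alpha| \leq 1$ until $z = \alpha + 2ij$ is fixed by no element of $\Sigma\setminus\{\pm1\}$.
\item Return the inequalities $\nrm(w-z) \leq \nrm\bigl(w(cz+d) - (az+b)\bigr)$ for $\gamma \in \Sigma$.
\end{enumerate}
\end{alg}

\begin{remark}
All the arithmetic is rational. The stathm is never evaluated, so it need not be known or computable.
\end{remark}

\begin{proof}[Proof of Correctness]
Step (1) is integer linear algebra, and step (2) is a finite search. Since $T>1$, Lemma \ref{Height} shows that a matrix fixing $z$ lies in $\Gamma_\infty$ and fixes $\alpha$. An element of $\Gamma_\infty\setminus\{\pm1\}$ acts on $V$ as a nontrivial Euclidean isometry. So step (3) only has to avoid finitely many proper affine subspaces, and it halts. As $z \in \DD_z$, its stabilizer lies in $\Sigma$ by Lemma \ref{Entries}, and is therefore $\{\pm1\}$. Finally, $\gamma.z$ has height $T/|cz+d|^2$, so the inequality in step (4) says that $\dist(w,z) \leq \dist(w,\gamma.z)$, that is, $F(w) \leq F(\gamma^{-1}.w)$. By Theorem \ref{Finite}, these inequalities define $\DD_z$.
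\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Algorithm \ref{Algorithm} gives the first claim. By Lemma \ref{Height}, the horoball $U = \{t>1\}$ is preserved by $\Gamma_\infty$ and is disjoint from its image under any other element of $\Gamma$. Hence $U/\Gamma_\infty = (V/\Gamma_\infty)\times(1,\infty)$ embeds in $\HH^4/\Gamma$. It is a cusp neighborhood, since $V/\Gamma_\infty$ is a compact, connected, flat orbifold. By Lemma \ref{Floor}, the rest of $\HH^4/\Gamma$ lies in the image of the compact set $\{|x-\alpha| \leq \mu,\ Q^{-4} \leq t \leq 1\}$. So there is no other cusp.
\end{proof}

\section{One-Sided Ideals:}\label{Ideals}

In this section, $H$ is a quaternion algebra over a number field $K$, and $\OO$ is a $\ddagger$-Euclidean $\mathfrak{o}_K$-order. In particular, $H$ is a division algebra. We use the standard fact that an invertible right ideal of a quaternion order is locally principal \cite[Main Theorem 16.6.1]{Voight}. The first step below is the usual choice of an element of least stathm, which is applied to a conductor in \cite[Section 4]{Twisted}.

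\begin{proof}[Proof of Theorem \ref{Class}]
Let $I \subset \OO$ be an invertible right ideal. Choose $b \in I\setminus\{0\}$ with $\Phi(b)$ least, and put $J = b^{-1}I \supset \OO$. If $x \in J \cap H^+$, we may divide $bx$ by $b$. The remainder lies in $I$, so it is zero and $x \in \OO$. Thus $J \cap H^+ \subset \OO$, and $J/\OO$ is isomorphic to the quotient of the images of $J$ and $\OO$ in $H/H^+ \cong K$. It is therefore cyclic over $\mathfrak{o}_{K,\mathfrak{p}}$ after localization at any prime $\mathfrak{p}$.

Write $J_\mathfrak{p} = y^{-1}\OO_\mathfrak{p}$, where $y \in \OO_\mathfrak{p}$ because $1 \in J$. Let $e$ be the valuation of $\nrm(y)$. The module $J_\mathfrak{p}/\OO_\mathfrak{p} \cong \OO_\mathfrak{p}/y\OO_\mathfrak{p}$ has length $2e$, since left multiplication by $y$ has determinant $\nrm(y)^2$. But it is cyclic and killed by $\nrm(y) = y\overline{y}$, so its length is at most $e$. Hence $e=0$ for every $\mathfrak{p}$, and $I = b\OO$.
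\end{proof}

\section{From an Arbitrary Stathm to the Norm:}\label{Norm}

We return to the notation of Section \ref{Basics}. The next proof adapts Cohn's relations for elements of norm $2$ and $3$ in imaginary quadratic rings \cite{Cohn}; see \cite{BJJKT} for a version in Clifford algebras. Sheydvasser \cite{Elementary} relates generation by elementary matrices to the covering of $V$ by closed unit balls, using fundamental domains. We need open balls.

\begin{theorem}\label{Covering}
The order $\OO$ is $\ddagger$-Euclidean if and only if every $x \in H^+$ is at distance less than $1$ from $\Lambda$. In that case $\nrm$ is a stathm.
\end{theorem}

\begin{proof}
If the distance condition holds, then $\nrm$ is a stathm by \eqref{Symmetric}. Conversely, suppose that $\OO$ is $\ddagger$-Euclidean and that $x = p/n$ is at distance at least $1$ from $\Lambda$, where $p \in \Lambda$ and $n$ is a positive integer.

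Consider the Farey graph, with vertex set $\Gamma.\infty$ and edges $\{\gamma.\infty,\gamma.0\}$ for $\gamma \in \Gamma$. Since $E(0)$ exchanges $0$ and $\infty$, the group $\Gamma$ is transitive on oriented edges, and the neighbors of $\infty$ form the set $\Gamma_\infty.0 = \Lambda$. Since $E(q).0 = \infty$, the partial products in Lemma \ref{Fractions} give a path from $\infty$ to $x$.

Give the vertex $\gamma.\infty$ the integer weight $f(\gamma.\infty) = \nrm(na - pc)$. This is well defined, because the vertex determines the column $\binom{a}{c}$ up to a unit on the right. We have $f(x) = 0$ and $f(\infty) = n^2$, while every neighbor of $\infty$ has weight at least $n^2$. Choose a path $y_0,y_1,\ldots$ from $\infty$ to $x$ whose largest weight $M$ is least and, subject to this, occurs the fewest times. The last vertex $y_s$ of weight $M$ is then not an endpoint. Choose $\gamma \in \Gamma$ and $q \in \Lambda$ with
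\[
(y_{s-1},y_s,y_{s+1}) = (\gamma.0,\ \gamma.\infty,\ \gamma.q).
\]
Write the row vector $(n,-p)\gamma$ as $g(1,-w)$, where $\nrm(g) = M$ and $w \in H$. If $\binom{a}{c}$ is the first column of any element of $\Gamma$ and $c \neq 0$, then
\begin{equation}\label{Weight}
f\bigl(\gamma.(ac^{-1})\bigr) = M|c|^2\,|w - ac^{-1}|^2.
\end{equation}
In particular $|w| \leq 1$ and $|w-q| < 1$, so $N = \nrm(q)$ is at most $3$.

If $N=0$, we can delete $y_s$ and $y_{s+1}$ from the path. Otherwise, consider the sequence
\[
\frac01,\ \frac{1}{\overline{q}} \quad (N=1); \qquad
\frac01,\ \frac{1}{\overline{q}},\ \frac{q}{1} \quad (N=2); \qquad
\frac01,\ \frac{1}{\overline{q}},\ \frac{q}{2},\ \frac{2}{\overline{q}},\ \frac{q}{1} \quad (N=3).
\]
Consecutive fractions are the columns of a matrix in $SL(2,\ZZ[q]) \subset \Gamma$, so this is a path from $0$ to $q$. Each interior vertex $a/c$ equals $\lambda q$, where $(N,\lambda,|c|^2)$ is $(2,\frac12,2)$, $(3,\frac13,3)$, $(3,\frac12,4)$, or $(3,\frac23,3)$. In all four cases,
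\[
|w-\lambda q|^2 = (1-\lambda)|w|^2 + \lambda|w-q|^2 - \lambda(1-\lambda)N < 1 - \lambda(1-\lambda)N = |c|^{-2}.
\]
By \eqref{Weight}, the image of this path under $\gamma$ joins $y_{s-1}$ to $y_{s+1}$ through vertices of weight less than $M$. So in every case an occurrence of $M$ can be removed, a contradiction.
\end{proof}

\section{The Classification:}\label{Classification}

By Theorem \ref{Covering}, only the lattice $\Lambda$ matters. After scaling by $\sqrt2$, the lattices we seek are among the even lattices of covering radius less than $\sqrt{2}$, which Nebe \cite{Nebe} classified in all dimensions. In our case the element $1 \in \Lambda$ reduces the problem to binary forms, and we solve it directly.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c|c|c|c}
(4m;\delta,\delta') & (i^2,j^2) & v & \eta & \kappa & \beta & 4m\eta \\ \hline
(4;4,4) & (-1,-3) & (i+j)/2 & 3/4 & 1/4 & 7/12 & 3 \\
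(4;4,8) & (-1,-1) & j & 1 & 0 & 3/4 & 4 \\
(4;8,8) & (-1,-7) & (i+j)/2 & 7/4 & 1/4 & 23/28 & 7 \\
(8;8,8) & (-2,-6) & (i+j)/2 & 3/2 & 1/2 & 11/12 & 12 \\
(4;3,3) & (-1,-2) & (1+i+j)/2 & 1/2 & 1/2 & 1/2 & 2 \\
(4;3,7) & (-1,-3) & (1+j)/2 & 3/4 & 1/4 & 7/12 & 3 \\
(4;7,7) & (-1,-6) & (1+i+j)/2 & 3/2 & 1/2 & 2/3 & 6 \\
(4;7,11) & (-1,-7) & (1+j)/2 & 7/4 & 1/4 & 23/28 & 7 \\
(4;11,11) & (-1,-10) & (1+i+j)/2 & 5/2 & 1/2 & 9/10 & 10 \\
(8;3,7) & (-2,-10) & (2+i+j)/4 & 5/8 & 5/8 & 3/4 & 5 \\
(8;3,11) & (-2,-3) & (1+j)/2 & 3/4 & 1/4 & 5/6 & 6 \\
(8;7,7) & (-2,-5) & (1+i+j)/2 & 5/4 & 3/4 & 4/5 & 10 \\
(8;7,11) & (-2,-26) & (2+i+j)/4 & 13/8 & 5/8 & 47/52 & 13 \\ \hline
(8;11,11) & (-2,-9) & (1+i+j)/2 & 9/4 & 3/4 & 1 & 18
\end{array}
\]
\caption{The candidates for $\Lambda = \ZZ\oplus\ZZ i\oplus\ZZ v$. The parameters are defined in Lemmas \ref{Candidates} and \ref{Radius} and their proofs.}
\label{Lattices}
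\end{table}

\begin{lemma}\label{Candidates}
If every point of $H^+$ is at distance less than $1$ from $\Lambda$, then $i$ and $j$ can be chosen so that $\Lambda$ is one of the first thirteen lattices in Table \ref{Lattices}.
\end{lemma}

\begin{proof}
The form $\Delta(u) = 4\nrm(u) - \tr(u)^2$ is positive definite on the rank two lattice $\Lambda/\ZZ$. Gauss reduction gives a basis $1,u_1,u_2$ of $\Lambda$ for which
\[
\Delta(Xu_1+Yu_2) = s_1X^2 + s_2Y^2 + s_3(X-Y)^2, \qquad s_1,s_2,s_3 \geq 0.
\]
Put $u_3 = -u_1-u_2$. This formula shows that each $u_l$ minimizes $\Delta$ on $u_l + \ZZ + 2\Lambda$, and that each of the three numbers $\Delta(u_l)$ is at most the sum of the other two.

Apply the hypothesis to $u_l/2$ and $(u_l+1)/2$. We find elements of norm at most $3$ in both $u_l+2\Lambda$ and $u_l+1+2\Lambda$, so $\Delta(u_l) \leq 12$. If equality held, both norms would be $3$ and $\tr(u_l)$ would be even. This is impossible, because the two norms differ by $\tr(u_l)+1$ modulo $2$. As $\Delta \equiv 0,3 \pmod 4$, we conclude that
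\[
\Delta(u_l) \in \{3,4,7,8,11\}.
\]

The traces of the $u_l$ sum to zero, so either none or two of the $\Delta(u_l)$ are odd. Renumber so that $\Delta(u_1) = 4m$ is the least even one, and $\delta = \Delta(u_2) \leq \delta' = \Delta(u_3)$. The triples $(4m;\delta,\delta')$ meeting these conditions are the fourteen in the table.

Each triple determines the lattice. Adjust $u_1$ and $-u_2$ by integers to get a basis $1,i,v$ of $\Lambda$ with $\tr(i)=0$ and $\tr(v) \in \{0,1\}$. Then $i^2=-m$. Write $v = \theta_1 + \theta_2 i + v_\perp$, with $v_\perp$ orthogonal to $1$ and $i$, and put $\eta = \nrm(v_\perp)$. Here $\theta_1$ is $0$ or $\frac12$ according as $\delta$ is even or odd, and the equations $\Delta(v) = \delta$, $\Delta(v-i) = \delta'$ give
\[
\theta_2 = \frac{4m+\delta-\delta'}{8m}, \qquad \eta = \frac{\delta}{4} - m\theta_2^2.
\]
The element $v_\perp \in H^+$ anticommutes with $i$. Taking $j$ to be $v_\perp$, $2v_\perp$, or $4v_\perp$ gives the second and third columns.

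In the last row, the squared distance from $j/3$ to the layer $sv + \ZZ[i]$ is at least $9(\frac{s}{2}-\frac13)^2 \geq 1$ for integers $s \neq 1$, and is $\frac14+\frac12+\frac14 = 1$ for $s=1$. So that row is excluded.
\end{proof}

One estimate handles all the remaining rows. We keep the notation $m,\theta_1,\theta_2,v_\perp,\eta$ of the last proof, and note that $0 \leq \theta_1,\theta_2 \leq \frac12$.

\begin{lemma}\label{Radius}
For each lattice in Table \ref{Lattices}, the squared distance from any point of $V$ to $\Lambda$ is at most
\[
\beta = \frac{1+m}{4} + \frac{(\eta-\kappa)^2}{4\eta}, \qquad \text{where } \kappa = \theta_1(1-\theta_1) + m\theta_2(1-\theta_2).
\]
\end{lemma}

\begin{proof}
After a translation by $\Lambda$ and a change of sign, the point is $y_1 + y_2i + \lambda v_\perp$ with $0 \leq \lambda \leq \frac12$. Let $\|y\|$ be the distance from $y \in \RR$ to $\ZZ$. For $0 \leq \theta \leq \frac12$, we have
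\[
(1-\lambda)\|y\|^2 + \lambda\|y-\theta\|^2 \leq \tfrac14 - \lambda\theta(1-\theta).
\]
Indeed, the left side is convex between the points $y \equiv \frac12$ and $y \equiv \frac12+\theta \pmod 1$, where its values are $\frac14 - \lambda\theta(1-\theta)$ and $\frac14 - (1-\lambda)\theta(1-\theta)$. Now average the squared distances from our point to $\ZZ[i]$ and to $v+\ZZ[i]$, with weights $1-\lambda$ and $\lambda$. By the inequality above, applied to $y_1$ and $y_2$, the average is at most
\[
\frac{1+m}{4} - \lambda\kappa + \lambda(1-\lambda)\eta \leq \beta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{List}]
We have $\beta<1$ in the first thirteen rows. By Theorem \ref{Covering} and the two lemmas, it remains to find the $\ddagger$-orders $\OO$ with $\OO^+ = \Lambda$ for each of these rows. The relations
\[
i^2=-m, \qquad v^2 = \tr(v)v - \nrm(v), \qquad (iv)^\ddagger = vi = 2\theta_1 i - 2m\theta_2 - iv
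\]
have integer coefficients. So $\OO_0 = \Lambda \oplus \ZZ iv$ is one such order, and every other one contains it.

Write $\OO = \Lambda\oplus\ZZ\omega$ with $iv \equiv n\omega \pmod{\Lambda}$, where $n = [\OO:\OO_0]$. The element
\[
\xi = \omega - \omega^\ddagger = (iv-vi)/n = 2iv_\perp/n
\]
lies in $\OO$ and has norm $4m\eta/n^2$. By the last column of Table \ref{Lattices}, either $n=1$, or $n=2$ and $4m\eta \in \{4,12\}$. Suppose that $n=2$. We have $2\omega = p + \xi$ for some $p = p_0+p_1i+p_2v \in \Lambda$, and $\nrm(p)+\nrm(\xi) \equiv 0 \pmod 4$.

If $4m\eta=4$, then $\xi = ij$ and $p_0^2+p_1^2+p_2^2 \equiv 3 \pmod 4$. All the $p_l$ are odd, so we may take $\omega = (1+i+j+ij)/2$. This gives the Hurwitz order, which is stable under $\ddagger$.

If $4m\eta=12$, then $\xi = ij/2$ and $p_0^2 + 2(p_1^2+p_1p_2+p_2^2) \equiv 1 \pmod 4$. Then $p_0$ is odd and $p_1,p_2$ are even, so we may take $\omega = (2+ij)/4$. This also gives a $\ddagger$-order, because $\omega^2 = \omega-1$, $\omega^\ddagger = 1-\omega$, $\omega i = v$, and $i\omega = i-v$.

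These two orders and the thirteen orders $\OO_0$ make up Table \ref{Orders}.
\end{proof}

\section{An Open Problem:}

The constants in \eqref{Constants} were chosen to keep the proof short, and the set $\Sigma$ is far too large for practical computation. We end with a question that our argument leaves untouched.

\begin{problem}
For each order in Table \ref{Orders}, what is the least number of faces of a Dirichlet domain for $SL^\ddagger(2,\OO)$, and which centers attain it?
\end{problem}

\begin{thebibliography}{DHIL24}

\bibitem[Ahl86]{Ahlfors}
L.~V. Ahlfors, \emph{M\"obius transformations in $\RR^n$ expressed through $2\times2$ matrices of Clifford numbers}, Complex Variables Theory Appl. \textbf{5} (1986), 215--224.

\bibitem[BJJ$^+$18]{BJJKT}
A.~B\"achle, G.~Janssens, E.~Jespers, A.~Kiefer, and D.~Temmerman, \emph{A dichotomy for integral group rings via higher modular groups as amalgamated products}, arXiv:1811.12226.

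\bibitem[Coh68]{Cohn}
P.~M. Cohn, \emph{A presentation of $SL_2$ for Euclidean imaginary quadratic number fields}, Mathematika \textbf{15} (1968), 156--163.

\bibitem[DHIL24]{DHIL}
T.~Dupuy, A.~Hilado, C.~Ingalls, and A.~Logan, \emph{The basic theory of Clifford-Bianchi groups for hyperbolic $n$-space}, arXiv:2407.19122.

\bibitem[KL17]{KL}
M.~Kapovich and B.~Leeb, \emph{Discrete isometry groups of symmetric spaces}, arXiv:1703.02160.

\bibitem[Mar21]{Martin}
D.~E. Martin, \emph{Bounds on entries in Bianchi group generators}, arXiv:2110.06973.

\bibitem[Neb03]{Nebe}
G.~Nebe, \emph{Even lattices with covering radius $<\sqrt2$}, Beitr\"age Algebra Geom. \textbf{44} (2003), 229--234.

\bibitem[She17]{Packings}
A.~Sheydvasser, \emph{Quaternion orders and sphere packings}, arXiv:1708.03405.

\bibitem[She20]{Twisted}
A.~Sheydvasser, \emph{The twisted Euclidean algorithm: applications to number theory and geometry}, arXiv:2001.06061.

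\bibitem[She21]{Elementary}
A.~Sheydvasser, \emph{Generating hyperbolic isometry groups by elementary matrices}, arXiv:2109.05054.

\bibitem[Swa71]{Swan}
R.~G. Swan, \emph{Generators and relations for certain special linear groups}, Advances in Math. \textbf{6} (1971), 1--77.

\bibitem[Vah02]{Vahlen}
K.~Th. Vahlen, \emph{Ueber Bewegungen und complexe Zahlen}, Math. Ann. \textbf{55} (1902), 585--593.

\bibitem[Voi21]{Voight}
J.~Voight, \emph{Quaternion Algebras}, Graduate Texts in Mathematics 288, Springer, 2021.

\end{thebibliography}
\end{document}
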